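\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title{Steady vortex sheets in curved nozzles\\ as vanishing viscosity limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady two-dimensional incompressible Navier--Stokes flows through a curved nozzle with slip walls and prescribed total head at the inlet. We show that a steady Euler flow with uniformly positive horizontal velocity is a vanishing viscosity limit for this problem, even if its Bernoulli function is only bounded and measurable. The flow may therefore contain curved vortex sheets. No smallness is required of their strength, of the wall slopes, or of the nozzle length. The pressure and the flow direction converge uniformly. Near a sheet the velocity converges to a solution of Prandtl's mixing-layer equation, and the incoming layer may be as thin as $\nu^\kappa$ for any $\kappa<1$. For a single sheet we obtain an expansion valid uniformly in the nozzle, and the exact $L^2$ rate $\nu^{1/4}$ in streamline coordinates.
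\end{abstract}

\section{Introduction}

This paper concerns the limit of steady plane Navier--Stokes flows through a curved nozzle when the viscosity tends to zero and the limiting flow contains vortex sheets. A steady vortex sheet is a streamline across which the speed jumps and the pressure does not. It forms where two streams of different total head meet, for instance behind a splitter plate or at the edge of a jet in a co-flowing stream. Boundary layer theory predicts that a small viscosity $\nu$ replaces the sheet by a mixing layer of width $\sqrt\nu$, governed by Prandtl's equations, and leaves the rest of the flow unchanged to leading order~\cite{Lock,Ting,KlempAcrivos}. Justifying this prediction is a case of the problem of identifying inviscid limits of steady flows, which is Problem~11b in Yudovich's list~\cite{Yudovich}. In contrast with a wall layer, the position of a mixing layer is unknown, and the limiting vorticity is singular inside the fluid.

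The rigorous theory of steady Prandtl layers has concentrated on layers at a solid wall. Guo and Nguyen~\cite{GuoNguyen} justified the expansion over a short moving plate, and Iyer~\cite{Iyer} allowed outer flows close to a shear flow. Fixed walls were treated by G\'erard-Varet and Maekawa~\cite{GVM} and by Guo and Iyer~\cite{GuoIyer}, and globally in the streamwise variable by Iyer and Masmoudi~\cite{IyerMasmoudi}. Gao and Zhang considered shear outer flows on long intervals~\cite{GaoZhang1} and general outer flows on short intervals~\cite{GaoZhang2}. The Euler flow is smooth in all of these works. More recently, Gui, Xie, and Xu~\cite{GuiXieXu} studied which Euler flows are selected in bounded domains and periodic strips, and Chen, Wang, and Wang~\cite{ChenWangWang} studied periodic channels with Navier friction. For interior layers, Caflisch and Sammartino~\cite{CaflischSammartino} examined the viscous layer around an unsteady sheet. Gao and Zhao~\cite{GaoZhao} justified a mixing layer that arises within the Prandtl system under strong injection.

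On the inviscid side, steady nozzle flows with vortex sheets have been constructed for compressible fluids. Bae~\cite{Bae} perturbed a flat sheet. Chen, Huang, Wang, and Xiang~\cite{CHWX} allowed large vorticity under sign conditions on the data. Chen, Deng, and You~\cite{CDY} removed those conditions. They work in streamline coordinates, where the streamline slope and the pressure obey De Giorgi--Nash estimates across the sheet. We know of no published theorem that obtains a curved steady sheet, in a general rotational flow, as a limit of Navier--Stokes flows.

We prove such a theorem for incompressible flow. The Euler flow may have any bounded measurable Bernoulli function, so it may contain infinitely many sheets, and its vorticity need not be a measure. It need not be close to a shear flow, and the nozzle may have any length. We construct the viscous flows without a body force and estimate them uniformly in $\nu$. We then show that Prandtl's equation describes them near each sheet.

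We turn to the precise setting. Let $h^-<h^+$ be smooth functions on $[0,L]$ that are constant near $0$ and near $L$, and set
\[
\Omega=\{(x,y):0<x<L,\ h^-(x)<y<h^+(x)\}.
\]
The walls are $\Gamma^\pm=\{y=h^\pm(x)\}$. The inlet $\Gin$ and the outlet $\Gout$ are the sides $x=0$ and $x=L$. The steady Navier--Stokes system is
\begin{equation}\label{NS}
\bu\cdot\nabla\bu+\nabla p=\nu\Delta\bu,\qquad \Div\bu=0 .
\end{equation}
We fix the flux $m>0$ and write
\begin{equation}\label{stream}
\bu=(u_1,u_2)=(\psi_y,-\psi_x),\qquad \psi=0\ \text{ on }\Gamma^-,\qquad \psi=m\ \text{ on }\Gamma^+ .
\end{equation}
The vorticity (taken clockwise), the total head, and the streamline slope are
\[
\omega=\Delta\psi,\qquad B=p+\tfrac12|\bu|^2,\qquad w=u_2/u_1 .
\]

A Lipschitz function $\psi$ satisfying \eqref{stream} is called \emph{$\Lambda$-admissible} if
\[
u_1\geqslant 1/\Lambda,\qquad |\bu|\leqslant\Lambda\qquad\text{a.e. in }\Omega .
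\]
In that case $(x,y)\mapsto(x,z)=(x,\psi(x,y))$ is a bi-Lipschitz map of $\Omega$ onto
\[
Q=(0,L)\times(0,m).
\]
We use the same letter for a function on $\Omega$ and for its expression in $(x,z)$. When two flows are compared on $Q$, each is written in its own coordinates.

By an \emph{admissible Euler flow with head $b\in L^\infty(0,m)$} we mean a pair $(\psi^E,p^E)$ with the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item The function $\psi^E$ is $\Lambda$-admissible for some $\Lambda$, and $\Div(\bu^E\otimes\bu^E)+\nabla p^E=0$ in distributions.
\item Bernoulli's law $p^E+\frac12|\bu^E|^2=b(\psi^E)$ holds a.e.
\item The functions $p^E$ and $w^E$ are continuous on $\overline\Omega$, and $w^E=0$ on $\Gin\cup\Gout$.
\end{enumerate}
Each jump of $b$ is a vortex sheet, and (E3) contains the usual jump conditions. Examples are given in Remark~\ref{examples}.

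Fix such a flow, and fix $k^\pm\in C_c^\infty(0,L)$. The viscous problem is the following.

\begin{problem}\label{prob}
Given $\nu>0$ and $b_\nu\in C^\infty([0,m])$, find $\psi\in C^2(\overline\Omega)\cap C^\infty(\Omega)$ and $p\in C^1(\overline\Omega)$, with $\omega\in C^1(\overline\Omega)$, such that \eqref{NS} and \eqref{stream} hold and
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $u_2=0$ and $B=b_\nu(\psi)$ on $\Gin$;
\item $\omega=k^\pm(x)\,u_1$ on $\Gamma^\pm$;
\item $u_2=0$ and $\omega_x=0$ on $\Gout$.
\end{enumerate}
\end{problem}

Condition (i) prescribes the direction and the total head of the incoming stream. Condition (ii) is Navier's slip condition, with a friction coefficient that vanishes near the corners. It includes stress-free walls.

We assume that $b_\nu'(0)=b_\nu'(m)=0$ and that, for some $c_0>0$, $C_0\geqslant1$, and $\kappa\in(0,1)$,
\begin{gather}
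b_\nu\to b\ \text{ in }L^2(0,m),\qquad p^E(x,z)+c_0\leqslant b_\nu(z)\leqslant C_0\ \text{ on }\overline Q,\label{H1}\\
\|b_\nu'\|_{L^\infty}+\|b_\nu'\|_{L^2}^2+\nu\|b_\nu''\|_{L^\infty}\leqslant C_0\nu^{-\kappa}.\label{H2}
\end{gather}
Such data exist for every admissible Euler flow. Extend $b$ evenly across $0$ and $m$, and let $b_\nu=\varrho_\delta*b$. Here $\varrho\geqslant0$ is an even mollifier supported in $[-1,1]$, and $\delta=\delta(\nu)\to0$. Then \eqref{H1} holds for small $\nu$, by (E1), (E2), and the continuity of $p^E$. Condition \eqref{H2} holds if $\delta\geqslant\nu^{\kappa/2}$. If $b$ has bounded variation, it holds as soon as $\delta\geqslant\nu^\kappa$.

Our first theorem gives existence and the inviscid limit.

\begin{theorem}\label{thm:main}
Let $(\psi^E,p^E)$ be an admissible Euler flow with head $b$, and let $b_\nu$ satisfy the assumptions above.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
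\item There are $\Lambda_0,\nu_0>0$ such that Problem~\ref{prob} has a $\Lambda_0$-admissible solution for every $\nu\in(0,\nu_0)$.
\item Fix $\Lambda$, and let $(\psi^\nu,p^\nu)$ be any $\Lambda$-admissible solutions. Put $d_\nu=\|b_\nu-b\|_{L^2}+\nu^{(1-\kappa)/2}$. There are $C>0$ and $\alpha\in(0,1)$ such that, for all small $\nu$,
\begin{gather}
\|w^\nu\|_{C^{0,\alpha}(\overline Q)}+\|p^\nu\|_{C^{0,\alpha}(\overline Q)}\leqslant C,\qquad
\|\bu^\nu-\bu^E\|_{L^2(Q)}\leqslant Cd_\nu,\label{main1}\\
\|w^\nu-w^E\|_{L^\infty(Q)}+\|p^\nu-p^E\|_{L^\infty(Q)}\leqslant Cd_\nu^{\alpha/(1+\alpha)}.\label{main2}
\end{gather}
In physical coordinates, $(\psi^\nu,w^\nu,p^\nu)\to(\psi^E,w^E,p^E)$ uniformly on $\overline\Omega$, and $\bu^\nu\to\bu^E$ in $L^s(\Omega)$ for every $s<\infty$.
\end{enumerate}
\end{theorem}

The velocity cannot converge uniformly near a sheet. To describe it there, fix $z_*\in(0,m)$ and set
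\[
Z=\frac{z-z_*}{\sqrt\nu},\qquad p_*(x)=p^E(x,z_*),\qquad w_*(x)=w^E(x,z_*).
\]
Prandtl's equation along the streamline $z=z_*$, in the variables of von Mises~\cite{Mises,OS}, is
\begin{equation}\label{Prandtl}
\cB_x=a(x,\cB)\,\cB_{ZZ},\qquad \cB(0,Z)=\beta(Z),\qquad
a(x,s)=\sqrt{2(1+w_*^2)(s-p_*)} .
\end{equation}
The factor $\sqrt{1+w_*^2}$ disappears if $x$ is replaced by arc length. The solution classes for \eqref{Prandtl} are specified in Lemma~\ref{lem:parabolic}.

\begin{theorem}\label{thm:layer}
Let $(\psi^\nu,p^\nu)$ be as in Theorem~\ref{thm:main}\,\textup{(ii)}, and put $\beta_\nu(Z)=b_\nu(z_*+\sqrt\nu Z)$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\beta_\nu\to\beta$ locally uniformly, and $\beta$ has bounded continuous derivatives up to order three.
\item $\beta$ is the step equal to $b^\pm$ for $\pm Z>0$, and $\beta_\nu\to\beta$ locally uniformly on $\R\setminus\{0\}$. Moreover, the distance from $\beta_\nu$ to the interval with endpoints $b^\pm$ tends to zero locally uniformly on $\R$.
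\end{enumerate}
Let $\cB$ solve \eqref{Prandtl}. Then
\begin{equation}\label{layerlimit}
\bu^\nu(x,z_*+\sqrt\nu Z)\to\sqrt{2\big(\cB(x,Z)-p_*(x)\big)}\ \frac{(1,w_*(x))}{\sqrt{1+w_*(x)^2}}
\end{equation}
locally uniformly on $[0,L]\times\R$ in case \textup{(a)}, and on $(0,L]\times\R$ in case \textup{(b)}. The streamline $\{\psi^\nu=z_*\}$ converges to $\{\psi^E=z_*\}$ in $C^1$.
\end{theorem}

Case (a) does not require monotonicity, so it also covers thin wakes and jets. Case (b) covers a mollified jump of thickness $\nu^\kappa\leqslant\delta\ll\sqrt\nu$. For a single sheet the inner and outer descriptions combine as follows.

\begin{theorem}\label{thm:uniform}
Suppose that $b$ is Lipschitz on $[0,z_*)$ and on $(z_*,m]$, with one-sided limits $b^-\neq b^+$ at $z_*$. Put $b_{\rm c}(z)=b(z)-b^\pm$ for $\pm(z-z_*)>0$. Take $b_\nu=\varrho_{\sqrt\nu}*b$, and let $\beta$ be the convolution of $\varrho$ with the step $b^\pm$. Then the solutions in Theorem~\ref{thm:main}\,\textup{(ii)} satisfy
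\begin{equation}\label{composite}
\sup_{Q}\left|\bu^\nu-\sqrt{2\Big(\cB\Big(x,\frac{z-z_*}{\sqrt\nu}\Big)+b_{\rm c}(z)-p^E\Big)}\ \frac{(1,w^E)}{\sqrt{1+(w^E)^2}}\right|\to0,
\end{equation}
and $C^{-1}\nu^{1/4}\leqslant\|\bu^\nu-\bu^E\|_{L^2(Q)}\leqslant C\nu^{1/4}$ for small $\nu$.
\end{theorem}

\begin{remark}
The layer is centered on the viscous streamline $\{\psi^\nu=z_*\}$. We do not compute the displacement of this curve at order $\sqrt\nu$. We also do not claim uniqueness at fixed $\nu$; the convergence statements hold for all $\Lambda$-admissible solutions. No-slip walls and discontinuous inlet data at positive viscosity are not treated.
\end{remark}

The proof does not linearize the Navier--Stokes system around an approximate solution. We regard \eqref{NS} as the Euler system with the force $\bff=\nu\Delta\bu$. In streamline coordinates, $w$ and $p$ solve a first-order elliptic system whose coefficients contain no derivative of the head. For compressible Euler flows this system appears in~\cite{ChenMach}, and its use for H\"older estimates across a sheet is in~\cite{CDY}. An enstrophy estimate bounds $\bff$ in $L^r$ for some $r>2$. Meyers' theorem then gives H\"older bounds for $w$ and $p$ that do not depend on $\nu$, and a convexity argument identifies their limits.

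The main difficulty is to keep the speed away from zero. The head satisfies $\nu\Delta B-\bu\cdot\nabla B=\nu\omega^2$, which gives the classical upper bound~\cite{GW} but no lower bound. In the layer, $\nu\omega^2$ is at least of order one. We absorb this term into the drift. What remains is controlled by an explicit combination of $B^2$ and $\nu^2\omega^2$, of size $O(\nu^{1-\kappa})$. Thus $B$ obeys a two-sided maximum principle up to a small error. This principle closes a degree argument for existence, and it allows a direct comparison of $B$ with solutions of \eqref{Prandtl}.

Section~\ref{sec:lag} contains the elliptic estimates and the stability of the Euler flow. Section~\ref{sec:est} proves the uniform estimates for viscous flows. Theorem~\ref{thm:main} is proved in Section~\ref{sec:exist}, and Theorems~\ref{thm:layer} and~\ref{thm:uniform} in Section~\ref{sec:layer}.

\section{Lagrangian formulation and elliptic estimates}\label{sec:lag}

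\subsection{The equations in streamline coordinates}

Let $\psi$ be $\Lambda$-admissible, and let $y=\phi(x,z)$ be the inverse of $z=\psi(x,y)$. We write $D=(\partial_1,\partial_2)$ for the gradient in $(x,z)$, and reserve $\nabla$, $\partial_x$, $\partial_y$ for physical derivatives. Then
\[
\partial_1=u_1^{-1}\,\bu\cdot\nabla,\qquad \partial_2=u_1^{-1}\partial_y,\qquad D\phi=(w,1/u_1),
\]
and $\phi(x,0)=h^-(x)$, $\phi(x,m)=h^+(x)$. On the half-plane $\xi_2>0$ define
\[
W(\xi)=\frac{1+\xi_1^2}{2\xi_2},\qquad \bA=(A_1,A_2)=W'.
\]
Since $W_{\xi_1\xi_1}=\xi_2^{-1}$ and $\det W''=\xi_2^{-4}$, the function $W$ is uniformly convex on compact convex subsets of this half-plane. Note that $\bA(D\phi)=(u_2,-\frac12|\bu|^2)$.

Suppose that $\bu\cdot\nabla\bu+\nabla p=\bff$ classically. Take the second component of this equation, and also its scalar product with $\bu$. This gives
\begin{equation}\label{lag}
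\partial_1A_1(D\phi)+\partial_2p=F_1,\qquad \partial_1B=F_2,\qquad p=A_2(D\phi)+B,
\end{equation}
where $\bF=u_1^{-1}(f_2,\ \bu\cdot\bff)$. If $u_2=0$ at $x=0$ and $x=L$, then
\begin{equation}\label{weak}
\int_Q\big(\bA(D\phi)\cdot D\zeta+B\,\partial_2\zeta\big)=-\int_QF_1\zeta
\end{equation}
for all $\zeta\in H^1(Q)$ that vanish at $z=0$ and $z=m$.

An admissible Euler flow satisfies \eqref{weak} with $B=b$ and $\bF=0$. For compactly supported Lipschitz $\zeta$, this is the second momentum equation after the change of variables. By (E3), $u_2^E\to0$ uniformly at the vertical sides. A cutoff in $x$ therefore removes the restriction on the support.

\subsection{Estimates for the slope and the pressure}

We use Meyers' theorem~\cite{Meyers,Groger} in the following form. Let $\mathsf a$ be a measurable symmetric matrix on $Q$ with $\lambda I\leqslant\mathsf a\leqslant\lambda^{-1}I$. There are $r_0>2$ and $C$, depending only on $\lambda$ and $Q$, such that every solution $v\in H^1_0(Q)$ of $\Div(\mathsf aDv)=\Div\mathbf G$ satisfies $\|Dv\|_{L^r}\leqslant C\|\mathbf G\|_{L^r}$ for $2\leqslant r\leqslant r_0$.

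\begin{lemma}\label{lem:meyers}
Let $\phi\in C^2(\overline Q)$ and $B\in C^1(\overline Q)$ satisfy \eqref{lag}, where $\bA$ is the gradient of any smooth function and $\lambda I\leqslant \bA'(D\phi)\leqslant\lambda^{-1}I$. Assume that $\phi=h^\pm$ on the horizontal sides and that $w=\partial_1\phi=0$ on the vertical sides. Then, for $2\leqslant r\leqslant r_0$,
\[
\|w\|_{W^{1,r}(Q)}+\|Dp\|_{L^r(Q)}\leqslant C(\lambda,Q)\big(\|h^-\|_{C^2}+\|h^+\|_{C^2}+\|\bF\|_{L^r(Q)}\big).
\]
\end{lemma}

\begin{proof}
Put $\mathsf a=\bA'(D\phi)$. Since $\partial_1\bA(D\phi)=\mathsf aDw$, equations \eqref{lag} give
\begin{equation}\label{CR}
\mathsf aDw=(F_1-\partial_2p,\ \partial_1p-F_2).
\end{equation}
Hence $\Div(\mathsf aDw)=\partial_1F_1-\partial_2F_2$ weakly. On $\partial Q$ the function $w$ equals $(1-z/m)(h^-)'+(z/m)(h^+)'$. Subtract this function and apply Meyers' theorem. The bound for $Dp$ then follows from \eqref{CR}.
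\end{proof}

\begin{lemma}\label{lem:L2}
Let $(\psi,p)$ be a classical solution of $\bu\cdot\nabla\bu+\nabla p=\bff$ on $\overline\Omega$, with $u_2=0$ on $\Gin\cup\Gout$. Let $(\psi^E,p^E)$ be any admissible Euler flow with head $b$. If both are $\Lambda$-admissible, then
\[
\|D\phi-D\phi^E\|_{L^2(Q)}+\|p-p^E\|_{L^2(Q)}\leqslant C(\Lambda,Q)\big(\|B(0,\cdot)-b\|_{L^2(0,m)}+\|\bF\|_{L^2(Q)}\big).
\]
\end{lemma}

\begin{proof}
Integration of $\partial_1B=F_2$ bounds $\|B-b\|_{L^2(Q)}$ by the right-hand side. Subtract the two identities \eqref{weak} and take $\zeta=\phi-\phi^E$. Both gradients lie in a compact convex subset of $\{\xi_2>0\}$ determined by $\Lambda$. Therefore
\[
c\|D\zeta\|_{L^2}^2\leqslant\|B-b\|_{L^2}\|D\zeta\|_{L^2}+\|F_1\|_{L^2}\|\zeta\|_{L^2}.
\]
Poincar\'e's inequality and the formula $p=A_2(D\phi)+B$ finish the proof.
\end{proof}

\subsection{Stability of the Euler flow}

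Let $\Sigma$ be the set of pairs $(w,e)$ such that
\[
|w|\leqslant\|w^E\|_{L^\infty}+1,\qquad c_0/2\leqslant e\leqslant C_0+\|p^E\|_{L^\infty}+1 .
\]
Fix $\Lambda_0>1$ so large that $\psi^E$ is $\Lambda_0$-admissible and
\begin{equation}\label{Lambda0}
u_1>0,\quad \big(w,\tfrac12|\bu|^2\big)\in\Sigma\qquad\Longrightarrow\qquad u_1>1/\Lambda_0,\quad|\bu|<\Lambda_0 .
\end{equation}

\begin{proposition}\label{prop:euler}
Let $b_j$ be a sequence of measurable functions satisfying \eqref{H1}. Let $h_j^\pm\to h^\pm$ in $C^2$, where the $h_j^\pm$ are smooth and constant near the ends. For large $j$, the nozzle with walls $h_j^\pm$ carries an admissible Euler flow with head $b_j$, and $(w_j,\frac12|\bu_j|^2)\in\Sigma$ a.e. If $b_j$ is smooth, then $\psi_j$ is smooth up to the boundary and $\Delta\psi_j=b_j'(\psi_j)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A truncated problem.}
Choose a closed disc $\mathcal K\subset\{\xi_2>0\}$, centered on the $\xi_2$-axis, that contains $(u_2/u_1,1/u_1)$ whenever $u_1\geqslant1/\Lambda_0$ and $|\bu|\leqslant\Lambda_0$. Let $\chi$ and $G$ be smooth functions, radial about the center of $\mathcal K$, with the following properties. The cutoff $\chi$ has compact support in $\{\xi_2>0\}$ and equals one near $\mathcal K$. The function $G$ is convex, vanishes on $\mathcal K$, has bounded Hessian, and has uniformly positive Hessian outside every neighborhood of $\mathcal K$.

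For large $N$, the function $\widetilde W=\chi W+NG$ is uniformly convex on $\R^2$ with bounded Hessian. It is even in $\xi_1$, and $\widetilde\bA=\widetilde W'$ equals $\bA$ on $\mathcal K$. Let $\phi_j$ minimize
\[
\int_Q\big(\widetilde W(D\phi)+b_j\,\partial_2\phi\big)
\]
among $H^1$ functions equal to $h_j^\pm$ on the horizontal sides. By \eqref{weak}, $\phi^E$ is the minimizer for the data $(b,h^\pm)$. Uniform convexity gives $\phi_j\to\phi^E$ in $H^1$. Thus $w_j=\partial_1\phi_j$ and $p_j=\widetilde A_2(D\phi_j)+b_j$ converge in $L^2$ to $w^E$ and $p^E$.

\medskip\noindent\textbf{Step 2. Uniform convergence.}
Suppose first that $b_j$ is smooth. Even reflection across the vertical sides makes $\phi_j$ a periodic solution of the uniformly elliptic equation $\Div\widetilde\bA(D\phi)=-b_j'$ in a strip, with smooth Dirichlet data. Hence $\phi_j$ is smooth on $\overline Q$~\cite[Chapter~4]{LU}, and $w_j=0$ on the vertical sides. Lemma~\ref{lem:meyers}, with $B=b_j$ and $\bF=0$, bounds $Dw_j$ and $Dp_j$ in $L^{r_0}$ independently of $b_j$.

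The minimizer depends continuously in $H^1$ on $b_j\in L^2$. So the same bound holds for measurable $b_j$. By Morrey's embedding, $(w_j,p_j)\to(w^E,p^E)$ uniformly.

\medskip\noindent\textbf{Step 3. Removal of the truncation.}
By \eqref{H1}, we have $(w_j,b_j-p_j)\in\Sigma$ for large $j$. Put
\[
\xi_2=\Big(\frac{1+w_j^2}{2(b_j-p_j)}\Big)^{1/2}.
\]
Then $(w_j,\xi_2)\in\mathcal K$ by \eqref{Lambda0}, and so $\widetilde A_2(w_j,\xi_2)=p_j-b_j=\widetilde A_2(D\phi_j)$. Since $\widetilde A_2$ is strictly increasing in its second argument, $\partial_2\phi_j=\xi_2$. Thus $\phi_j$ is the inverse of a $\Lambda_0$-admissible stream function, and (E2) and (E3) hold.

We drop the index $j$. The second momentum equation is $\partial_1u_2+\partial_2p=0$, which is the Euler--Lagrange equation. The first is $\partial_1(u_1+p/u_1)=\partial_2(pw)$. Since $w,p\in W^{1,r_0}$, we may differentiate Bernoulli's law in $x$ and obtain $u_1\partial_1u_1+u_2\partial_1u_2+\partial_1p=0$. Together with $\partial_1(1/u_1)=\partial_2w$, this gives
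\[
\partial_1(u_1+p/u_1)=-w\,\partial_1u_2+p\,\partial_2w=\partial_2(pw).
\]
Finally, a smooth Euler flow satisfies $\nabla B=\omega\nabla\psi$. This gives the last assertion.
\end{proof}

\begin{remark}\label{examples}
In a straight channel, every measurable shear flow $(U(y),0)$ with $0<\inf U\leqslant\sup U<\infty$ is admissible, with $m=\int U$. By Proposition~\ref{prop:euler} it persists when the walls are slightly bent, whatever the size of its jumps. In an arbitrary nozzle the potential flow is admissible, since $\psi_y>0$ by Hopf's lemma and the maximum principle. It persists when $b=0$ is replaced by any small bounded function. The theorems themselves require neither kind of smallness.
\end{remark}

\section{Uniform estimates for the viscous problem}\label{sec:est}

The degree argument needs a family of problems. For $0<\mu\leqslant\nu$ and $0\leqslant\sigma\leqslant1$, let $(P_{\mu,\sigma})$ denote Problem~\ref{prob} with viscosity $\mu$, wall coefficients $\sigma k^\pm$, and inlet data $b_\nu$. In this section $(\psi,p)$ is a $\Lambda$-admissible solution of $(P_{\mu,\sigma})$, where $\Lambda\geqslant\Lambda_0$ is fixed. Put
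\[
M=C_0\nu^{-\kappa},\qquad \eps=\nu M=C_0\nu^{1-\kappa}.
\]
We always take $\nu$ small. Constants, smallness thresholds, and terms $o(1)$ may depend on $\Lambda$ and the data. They do not depend on $\mu$, $\sigma$, or the solution.

The momentum equation can be written as
\begin{equation}\label{gradB}
\nabla B=\omega\nabla\psi+\bff,\qquad \bff=\mu\Delta\bu=\mu(\omega_y,-\omega_x).
\end{equation}
Take the curl of \eqref{gradB}, and differentiate $B=b_\nu(\psi)$ along the inlet. This gives
\begin{equation}\label{vort}
\begin{cases}
\bu\cdot\nabla\omega=\mu\Delta\omega&\text{in }\Omega,\\
u_1\omega-\mu\omega_x=u_1b_\nu'(\psi)&\text{on }\Gin,\\
\omega_x=0&\text{on }\Gout,\\
\omega=\sigma k^\pm u_1&\text{on }\Gamma^\pm.
\end{cases}
\end{equation}
The weak form, for $\zeta\in H^1(\Omega)$ vanishing on the walls, is
\begin{equation}\label{vortweak}
\mu\int_\Omega\nabla\omega\cdot\nabla\zeta+\int_\Omega(\bu\cdot\nabla\omega)\zeta+\int_{\Gin}u_1\big(\omega-b_\nu'(\psi)\big)\zeta=0 .
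\end{equation}
The associated bilinear form is coercive, because
\begin{equation}\label{coercive}
\int_\Omega(\bu\cdot\nabla\zeta)\zeta+\int_{\Gin}u_1\zeta^2=\frac12\int_{\Gin\cup\Gout}u_1\zeta^2\geqslant0 .
\end{equation}

\subsection{Bounds for the viscous force}

\begin{lemma}\label{lem:vort}
We have
\[
|\omega|+|\bff|\leqslant CM,\qquad \mu|\nabla\bu|\leqslant C\quad\text{on }\overline\Omega,\qquad\int_\Omega|\bff|^2\leqslant C\eps .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The vorticity.}
Let $M'=M+\Lambda\max|k^\pm|$. Take $\zeta=(\pm\omega-M')_+$ in \eqref{vortweak}. By \eqref{H2} and \eqref{coercive}, $\zeta=0$. Hence $|\omega|\leqslant M'\leqslant CM$.

\medskip\noindent\textbf{Step 2. Estimates at scale $\mu$.}
Near a corner the wall is flat and $\omega=0$ on it. There we reflect $\omega$ and $\psi$ (or $\psi-m$) oddly across the wall. This preserves the equations and the conditions at $x=0$ and $x=L$. The odd extension of $b_\nu'(\psi)$ is Lipschitz, since $b_\nu'(0)=b_\nu'(m)=0$. We therefore need only interior estimates and estimates at a smooth boundary that carries one type of condition.

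For $\mathbf x_0\in\overline\Omega$ set
\[
\hat\psi(\mathbf x)=\mu^{-1}\big(\psi(\mathbf x_0+\mu\mathbf x)-\psi(\mathbf x_0)\big),\qquad
\hat\omega(\mathbf x)=M^{-1}\omega(\mathbf x_0+\mu\mathbf x).
\]
Then $|\nabla\hat\psi|+|\hat\omega|\leqslant C$ and
\[
\Delta\hat\psi=\mu M\hat\omega,\qquad \Delta\hat\omega=\hat\bu\cdot\nabla\hat\omega,\qquad \mu M\leqslant\eps\leqslant1 .
\]
On the walls, $\hat\psi$ is constant and $\hat\omega=\sigma k^\pm\hat u_1/M$. At the outlet, $\hat\psi_x=\hat\omega_x=0$. At the inlet, $\hat\psi_x=0$ and $\hat\omega_x=\hat u_1(\hat\omega-g)$, where $g=b_\nu'(\psi)/M$. By \eqref{H2}, $|g|\leqslant1$ and $|\nabla g|\leqslant\Lambda$ in the new variables.

We apply the local linear estimates of~\cite{GT,LU} on successively smaller balls of unit size. The $W^{2,s}$ estimate for $\hat\psi$ bounds $\hat\bu$ in $C^{0,1/2}$. The De Giorgi estimate then bounds $\hat\omega$ in some $C^{0,\gamma}$. The Schauder estimate bounds $\hat\bu$ in $C^{1,\gamma}$. The $C^{1,\gamma}$ estimate for Dirichlet or Neumann data then bounds $\hat\omega$ in $C^{1,\gamma}$. Scaling back gives $\mu|\nabla\bu|\leqslant C$ and $|\bff|=\mu|\nabla\omega|\leqslant CM$.

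\medskip\noindent\textbf{Step 3. The enstrophy identity.}
Multiplying \eqref{vort} by $\omega$ and integrating, we obtain
\[
\mu\int_\Omega|\nabla\omega|^2+\frac12\int_{\Gout}u_1\omega^2+\frac12\int_{\Gin}u_1\big(\omega-b_\nu'(\psi)\big)^2
=\frac12\|b_\nu'\|_{L^2}^2+\mu\int_{\Gamma^+\cup\Gamma^-}\omega\,\partial_n\omega .
\]
Here $n$ is the outward normal. On the walls $|\omega|\leqslant C$ and $\mu|\partial_n\omega|\leqslant CM$. So the right-hand side is at most $CM$, and $\int|\bff|^2\leqslant C\mu M\leqslant C\eps$.
\end{proof}

\begin{proposition}\label{prop:holder}
The solution satisfies \eqref{main1} and \eqref{main2}.
\end{proposition}

\begin{proof}
Let $r_0>2$ be the exponent in Lemma~\ref{lem:meyers} for the ellipticity determined by $\Lambda$. Put $r=\min\{r_0,1+1/\kappa\}$. Then $r>2$, because $\kappa<1$. Lemma~\ref{lem:vort} gives
\[
\int_\Omega|\bff|^r\leqslant CM^{r-2}\eps\leqslant C\nu^{1-\kappa(r-1)}\leqslant C .
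\]
By Lemma~\ref{lem:meyers}, $Dw$ and $Dp$ are bounded in $L^r(Q)$. By Lemmas~\ref{lem:L2} and~\ref{lem:vort},
\[
\|D\phi-D\phi^E\|_{L^2}+\|p-p^E\|_{L^2}\leqslant Cd_\nu .
\]
This proves \eqref{main1} with $\alpha=1-2/r$. The functions $w^E$ and $p^E$ are H\"older continuous, by Step~2 of Proposition~\ref{prop:euler} applied to $b$ itself. After decreasing $\alpha$ if necessary, we obtain \eqref{main2} from the interpolation inequality
\[
\|v\|_{L^\infty}\leqslant C\|v\|_{C^{0,\alpha}}^{1/(1+\alpha)}\|v\|_{L^2}^{\alpha/(1+\alpha)}.\qedhere
\]
\end{proof}

In particular, $|B|\leqslant C$.

\subsection{A two-sided maximum principle for the head}

Consider the linear operator
\[
\cL=\bu\cdot\nabla-\mu\Delta+\frac{\mu\omega}{u_1}\,\partial_y .
\]
From \eqref{gradB} we get
\[
\bu\cdot\nabla B=\mu\nabla\psi\cdot\nabla\omega,\qquad
\Delta B=\omega^2+\nabla\psi\cdot\nabla\omega,\qquad B_y=\omega u_1+f_2 .
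\]
These identities, $\Delta\psi=\omega$, and \eqref{vort} give
\begin{equation}\label{Lid}
\cL\psi=0,\qquad \cL B=\frac{\mu\omega f_2}{u_1},\qquad \cL\omega=\frac{\omega f_1}{u_1}.
\end{equation}
For a smooth function $\Phi(x,z)$, the first identity yields
\begin{equation}\label{Ltest}
\cL\big[\Phi(x,\psi)\big]=u_1\Phi_x-\mu\big(\Phi_{xx}-2u_2\Phi_{xz}+|\bu|^2\Phi_{zz}\big).
\end{equation}
The next lemma shows that a small correction makes both $B$ and $-B$ subsolutions.

\begin{lemma}\label{lem:barrier}
There is $K\in C^1(\overline\Omega)\cap C^2(\Omega)$, with $|K|\leqslant C(\eps+\sqrt\nu)$, such that for both signs
\[
\cL(\pm B-K)\leqslant0\ \text{ in }\Omega,\qquad
\partial_x(\pm B-K)\leqslant-M\ \text{ on }\Gout,\qquad
\partial_n(\pm B-K)\leqslant-1\ \text{ on }\Gamma^+\cup\Gamma^- .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The interior correction.}
By \eqref{gradB}, $|\nabla B|^2\geqslant\frac12\Lambda^{-2}\omega^2-|\bff|^2$. We also have $|B|\leqslant C$ and $\mu|\omega|\leqslant C\eps$. Hence \eqref{Lid} and Young's inequality give constants $c_1,C_1>0$ with
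\begin{align*}
-\cL(B^2)&=2\mu|\nabla B|^2-2B\,\cL B\geqslant\mu\big(c_1\omega^2-C_1|\bff|^2\big),\\
-\cL(\mu^2\omega^2)&=2\mu|\bff|^2-2\mu^2\omega^2f_1/u_1\geqslant\mu\big(|\bff|^2-C_1\eps^2\omega^2\big).
\end{align*}
Let $N_0=(C_1+1)/c_1$ and
\[
K_0=-N_0\,\eps B^2-\eps^{-1}\mu^2\omega^2 .
\]
Then $|K_0|\leqslant C\eps$. For small $\eps$,
\[
\cL K_0\geqslant\mu\Big(\eps\omega^2+\big(\eps^{-1}-N_0C_1\eps\big)|\bff|^2\Big)\geqslant\mu|\omega||\bff|\geqslant\Lambda^{-1}|\cL B| .
\]

By Lemma~\ref{lem:vort}, $|\nabla B|+|\nabla K_0|\leqslant CM$ on $\overline\Omega$. On the walls there is a better bound. There $|\omega|\leqslant C$, and $|\bff\cdot n|$ is $\mu$ times the modulus of the tangential derivative of $\sigma k^\pm u_1$, which makes it bounded. Thus $|\partial_nB|\leqslant C$ by \eqref{gradB}. It follows that
\[
|\partial_nK_0|\leqslant C\eps+C\eps^{-1}\mu M\leqslant C\qquad\text{on the walls}.
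\]

\medskip\noindent\textbf{Step 2. The boundary corrections.}
Define
\[
K_1=\mu M\,e^{(x-L)/(\Lambda\mu)},\qquad
K_2=\sqrt\mu\,e^{2\Lambda^3x}\Big(e^{-\psi/\sqrt\mu}+e^{(\psi-m)/\sqrt\mu}\Big).
\]
Since $u_1\geqslant1/\Lambda$, we have $\cL K_1\geqslant0$. At the outlet, $\partial_xK_1=M/\Lambda$. On the walls, $\partial_nK_1$ vanishes near the outlet, where they are horizontal. Elsewhere on the walls it is bounded by $Me^{-c/\nu}\leqslant C$.

By \eqref{Ltest},
\[
\cL K_2\geqslant\big(2\Lambda^3u_1-|\bu|^2-C\sqrt\mu\big)K_2\geqslant0 .
\]
On $\Gamma^\pm$ we have $\partial_n\psi=\pm|\bu|$, so $\partial_nK_2\geqslant1/(2\Lambda)$. At the outlet $\psi_x=0$, so $\partial_xK_2\geqslant0$.

Set $K=\Lambda K_0+N_1K_1+N_2K_2$. Choose the constant $N_1$ so that the outlet inequality holds. Then choose $N_2$ so that the wall inequality holds.
\end{proof}

\begin{proposition}\label{prop:pinch}
There is $R_0$ such that, for all $R\geqslant R_0$ and all $(x,z_0)\in\overline Q$,
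\[
\pm B(x,z_0)\leqslant\sup_{|z-z_0|\leqslant R\sqrt\nu}\big(\pm b_\nu(z)\big)+C\big(R^{-2}+\eps+\sqrt\nu\big).
\]
\end{proposition}

\begin{proof}
Let $S$ be the supremum on the right. Let $H>0$ bound the oscillations of all the $b_\nu$, and put
\[
\Phi=S+\frac{H}{R^2}\Big(\frac{(\psi-z_0)^2}{\nu}+3\Lambda^3x\Big).
\]
By \eqref{Ltest} and $\mu\leqslant\nu$, we have $\cL\Phi>0$. At the outlet, $\partial_x\Phi>0$. On the walls, $\partial_n(\psi-z_0)^2\geqslant0$, so $\partial_n\Phi\geqslant-3\Lambda^3H/R^2>-1$ if $R_0$ is large.

By Lemma~\ref{lem:barrier}, the function $\pm B-K-\Phi$ can attain its maximum only at the inlet. There $\pm B=\pm b_\nu(\psi)\leqslant\Phi$. Hence $\pm B\leqslant\Phi+2\|K\|_{L^\infty}$ on $\overline\Omega$. Evaluate this inequality on the streamline $\psi=z_0$.
\end{proof}

Take $R=\nu^{-1/4}$ and use \eqref{H1} and the continuity of $p^E$. Uniformly on $\overline Q$, we find
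\begin{equation}\label{Brange}
\max_{0\leqslant x'\leqslant L}p^E(x',z)+c_0-o(1)\leqslant B(x,z)\leqslant C_0+o(1).
\end{equation}
Since $\frac12|\bu|^2=B-p$, the bounds \eqref{main2} and \eqref{Brange} show that $(w,\frac12|\bu|^2)\in\Sigma$ for small $\nu$. By \eqref{Lambda0},
\begin{equation}\label{improve}
u_1>1/\Lambda_0,\qquad|\bu|<\Lambda_0\qquad\text{on }\overline\Omega .
\end{equation}

\section{Solvability of the viscous problem}\label{sec:exist}

We use the Leray--Schauder degree~\cite[Chapter~2]{Deimling}. It is invariant under compact homotopies that have no fixed point on the boundary. It equals $\pm1$ for $I-T$ if $T$ is compact and $C^1$, has exactly one fixed point, and $I-T'$ is injective at that point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\nu$ so small that Section~\ref{sec:est} applies with $\Lambda=\Lambda_0$ and that Proposition~\ref{prop:euler} gives an Euler flow in $\Omega$ with head $b_\nu$. Constants $C_\nu$ may depend on $\nu$.

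\medskip\noindent\textbf{Step 1. The homotopy.}
Let $X$ be the affine space of functions in $C^{1,3/4}(\overline\Omega)$ with the wall values in \eqref{stream}. For bounded $\omega$, let $\mathcal G\omega\in X$ solve $\Delta\psi=\omega$ with $\psi_x=0$ at both ends. By even reflection, $\mathcal G$ is continuous from $L^{10}$ to $W^{2,10}$. The latter space embeds compactly in $C^{1,3/4}$.

Let $\psi\in X$ be $\Lambda_0$-admissible, and let $\mu>0$. The wall data $\sigma k^\pm u_1$ belong to $C^{0,3/4}$ and vanish near the corners, so they are the trace of an $H^1$ function. By \eqref{coercive} and the Lax--Milgram theorem, the linear problem \eqref{vort} has a unique weak solution $\omega_{\mu,\sigma}[\psi]$. It depends continuously in $H^1$ on $(\mu,\sigma,\psi)$. Step~1 of Lemma~\ref{lem:vort} bounds it by $M'$. We also set $\omega_{0,0}[\psi]=b_\nu'(\psi)$, and define
\[
T_{\mu,\sigma}\psi=\mathcal G\,\omega_{\mu,\sigma}[\psi]
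\]
along the path that runs from $(0,0)$ to $(\nu,0)$ and then to $(\nu,1)$.

We check continuity at $\mu=0$. The function $v=\omega_{\mu,0}[\psi]-b_\nu'(\psi)$ vanishes on the walls. Take $\zeta=e^{-x}v$ in \eqref{vortweak}. We have $\bu\cdot\nabla b_\nu'(\psi)=0$, and both $v$ and $\nabla b_\nu'(\psi)$ are bounded by $C_\nu$. The boundary terms are nonnegative, as in \eqref{coercive}. Thus
\[
\mu\int_\Omega e^{-x}|\nabla v|^2+\frac12\int_\Omega e^{-x}u_1v^2\leqslant C_\nu\,\mu\int_\Omega\big(1+|\nabla v|\big).
\]
Hence $\|v\|_{L^2}^2\leqslant C_\nu\mu$, uniformly in $\psi$. Since all the vorticities are bounded by $M'$, continuity in $L^2$ implies continuity in $L^{10}$. So $T$ is a compact homotopy, and its range lies in a ball $\|\psi\|_{C^{1,3/4}}<R_\nu$. Put
\[
\mathcal O=\big\{\psi\in X:\ \min u_1>1/\Lambda_0,\ \ \max|\bu|<\Lambda_0,\ \ \|\psi\|_{C^{1,3/4}}<R_\nu\big\}.
\]

\medskip\noindent\textbf{Step 2. Fixed points with $\mu>0$.}
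Let $\psi\in\overline{\mathcal O}$ be a fixed point. The bootstrap in Step~2 of Lemma~\ref{lem:vort} applies to weak solutions. It gives $\psi\in C^2(\overline\Omega)$ and $\omega\in C^1(\overline\Omega)$, and both functions are smooth in $\Omega$.

By \eqref{vort}, the field $\omega\nabla\psi+\mu(\omega_y,-\omega_x)$ is curl-free. It is therefore the gradient of some $B\in C^1(\overline\Omega)$. The inlet condition in \eqref{vort} says that $B-b_\nu(\psi)$ is constant on $\Gin$, and we normalize this constant to zero. Then $\psi$ and $p=B-\frac12|\bu|^2$ solve $(P_{\mu,\sigma})$. By \eqref{improve}, $\psi\notin\partial\mathcal O$.

\medskip\noindent\textbf{Step 3. The degree at $\mu=0$.}
A fixed point of $T_{0,0}$ in $\overline{\mathcal O}$ solves $\Delta\psi=b_\nu'(\psi)$. It is thus a smooth admissible Euler flow with head $b_\nu$. Lemma~\ref{lem:L2}, with $\bF=0$, shows that there is at most one. Proposition~\ref{prop:euler} and \eqref{Lambda0} give one in $\mathcal O$.

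The map $T_{0,0}$ is $C^1$. An element $\chi$ of the kernel of $I-T_{0,0}'$ at this fixed point satisfies $\Delta\chi=b_\nu''(\psi)\chi$, with $\chi=0$ on the walls and $\chi_x=0$ at the ends. The positive function $u_1=\psi_y$ solves the same equation, and $\partial_xu_1=0$ at the ends. As in~\cite{GuoNguyen}, we divide by $u_1$. The quotient satisfies $\Div\big(u_1^2\nabla(\chi/u_1)\big)=0$ with homogeneous boundary conditions, so $\chi=0$.

The degree of $I-T_{0,0}$ on $\mathcal O$ is therefore $\pm1$. By Step~2, so is that of $I-T_{\nu,1}$. This proves (i).

\medskip\noindent\textbf{Step 4. Convergence in physical coordinates.}
Proposition~\ref{prop:holder} gives \eqref{main1} and \eqref{main2}. The functions $\phi^\nu$ are uniformly Lipschitz and converge to $\phi^E$ in $H^1$, hence uniformly. Moreover,
\[
\|\psi^\nu-\psi^E\|_{L^\infty(\Omega)}\leqslant\Lambda_0\|\phi^\nu-\phi^E\|_{L^\infty(Q)}.
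\]
With \eqref{main2}, this gives the uniform convergence of $w^\nu$ and $p^\nu$ on $\overline\Omega$.

The maps $(x,\psi^\nu)$ are uniformly bi-Lipschitz and converge uniformly. Therefore $g(x,\psi^\nu)\to g(x,\psi^E)$ in $L^2(\Omega)$ for each $g\in L^2(Q)$, as one sees by approximating $g$ by continuous functions. Taking $g=\bu^E$ and using \eqref{main1}, we get $\bu^\nu\to\bu^E$ in $L^2(\Omega)$. The velocities are bounded, so they converge in every $L^s$ with $s<\infty$.
\end{proof}

\section{Asymptotic behavior in the mixing layer}\label{sec:layer}

From now on $\mu=\nu$ and $\sigma=1$. Set
\[
J_0=[\max p_*+c_0,\ C_0],\qquad J=[\max p_*+c_0/2,\ C_0+1].
\]
By \eqref{H1}, the profiles $\beta$ in Theorem~\ref{thm:layer} take values in $J_0$. By \eqref{Brange}, $B^\nu$ takes values in $J$ on each region $|Z|\leqslant R$ once $\nu$ is small. We modify $a(x,s)$ for $s\notin J$ so that it lies between two positive constants, is Lipschitz in $s$, and is H\"older continuous in $x$.

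\subsection{The layer equation}

\begin{lemma}\label{lem:parabolic}
Let $\beta$ take values in $J_0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item If $\beta$ has bounded continuous derivatives up to order three, then \eqref{Prandtl} has a unique solution with values in $J_0$ for which $\cB,\cB_x,\cB_Z,\cB_{ZZ}$ are bounded and continuous on $[0,L]\times\R$.
\item If $\beta$ is a step, then \eqref{Prandtl} has a unique solution with values between $b^-$ and $b^+$ that is classical for $x>0$ and continuous except at the origin.
\end{enumerate}
In case \textup{(b)}, let $\beta_1$ be smooth and monotone, with $\beta_1=b^\pm$ for $\pm Z\geqslant1$. Let $\cB^\eta$ be the solution with data $\beta_1(Z/\eta)$. Then $\cB^\eta(x,Z\pm2\eta)\to\cB(x,Z)$ as $\eta\to0$, uniformly for $x\geqslant x_0>0$.
\end{lemma}

\begin{proof}
Existence in (a) is standard for uniformly parabolic equations~\cite{Lieberman}. The maximum principle keeps $\cB$ in the closed range of $\beta$. The Krylov--Safonov estimate makes $a(x,\cB)$ H\"older continuous, and the Schauder estimate bounds the derivatives.

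If $\cB_1$ is as in (a) and $\cB_2$ is any bounded solution, then $V=\cB_2-\cB_1$ satisfies
\[
V_x-a(x,\cB_2)V_{ZZ}=\big(a(x,\cB_2)-a(x,\cB_1)\big)(\cB_1)_{ZZ}=O(|V|).
\]
So the comparison principle holds between them. This gives uniqueness in (a). A quadratic barrier also shows that, if $\beta$ equals a constant $\beta_0$ on $|Z-Z_0|\leqslant R$, then
\begin{equation}\label{tail}
|\cB(x,Z)-\beta_0|\leqslant CR^{-2}\big((Z-Z_0)^2+x\big).
\end{equation}

For (b) we may assume $b^-\leqslant b^+$, after replacing $Z$ by $-Z$. Comparison of the initial data gives
\begin{equation}\label{sandwich}
\cB^\eta(x,Z-2\eta)\leqslant\cB^{\eta'}(x,Z)\leqslant\cB^\eta(x,Z+2\eta),\qquad0<\eta'\leqslant\eta .
\end{equation}
By the Krylov--Safonov estimate, the $\cB^\eta$ are uniformly H\"older continuous for $x\geqslant x_0$. So all three terms in \eqref{sandwich} converge there uniformly to a single limit $\cB$. It is a classical solution for $x>0$ by the interior Schauder estimate. It attains the step data by \eqref{tail}. Any other solution in the stated class can replace the middle term in \eqref{sandwich}, and hence equals $\cB$.
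\end{proof}

\subsection{Comparison with the Navier--Stokes head}

The next argument is a form of the perturbed test function method~\cite{Evans}, with the function $K$ of Lemma~\ref{lem:barrier} as the perturbation.

\begin{proposition}\label{prop:compare}
Let $\beta$ and $\cB$ be as in Lemma~\ref{lem:parabolic}\,\textup{(a)}, and fix one of the signs $\pm$. Suppose that
\[
\limsup_{\nu\to0}\max_{|Z|\leqslant R}\pm(\beta_\nu-\beta)\leqslant0\qquad\text{for every }R.
\]
Then, for every $R$,
\[
\limsup_{\nu\to0}\ \max_{0\leqslant x\leqslant L,\ |Z|\leqslant R}\pm\big(B^\nu(x,z_*+\sqrt\nu Z)-\cB(x,Z)\big)\leqslant0 .
\]
\end{proposition}

\begin{proof}
We treat the upper sign. For the lower sign, use $-B^\nu-K$ and $-\cB$ in the same way.

Let $H$ bound $|B^\nu|+|K|+|\cB|+1$. Fix $\eta\in(0,1)$, and take $R$ with $\eta R^2>H$. On $\mathcal R=[0,L]\times[-R,R]$ choose a smooth function $\widehat\cB$ such that
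\[
|\widehat\cB-\cB|+|\widehat\cB_x-\cB_x|+|\widehat\cB_{ZZ}-\cB_{ZZ}|\leqslant\eta/2 .
\]
For $s\in[0,H]$ put
\[
d=e^{Nx}\big(s+\eta(1+Z^2)\big),\qquad\Phi=\widehat\cB+d .
\]
Then $d\geqslant\eta$, $d_x=Nd$, and $0\leqslant d_{ZZ}\leqslant2d$. The coefficient $a$ is bounded and Lipschitz in its second argument, and $\cB_{ZZ}$ is bounded. Hence
\begin{equation}\label{super}
\Phi_x-a(x,\Phi)\Phi_{ZZ}\geqslant Nd-C_2(d+\eta)\geqslant\eta
\end{equation}
for $N=2C_2+1$. The constants $C_2$ and $N$ do not depend on $\eta$, $R$, or $s$.

We claim that, for small $\nu$,
\[
s_\nu:=\max_{\mathcal R}\Big[e^{-Nx}\big(B^\nu-K-\widehat\cB\big)-\eta(1+Z^2)\Big]\leqslant0 .
\]
Suppose instead that $s_\nu\in(0,H]$ along a sequence $\nu\to0$, and take $s=s_\nu$. Then $B^\nu-K-\Phi\leqslant0$ on $\mathcal R$, with equality at some point. By the choice of $R$, this point is not on $|Z|=R$. By the hypothesis and $K\to0$, it is not on $x=0$.

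It is not on the outlet either. There $\psi_x=0$, so the physical $x$-derivative of $\Phi$ is $\Phi_x$, which is bounded independently of $\nu$. On the other hand, $\partial_x(B^\nu-K)\leqslant-M\to-\infty$.

The point is therefore an interior maximum, and at it $\cL\Phi\leqslant\cL(B^\nu-K)\leqslant0$. By \eqref{Ltest},
\[
\Phi_x-\frac{|\bu|^2}{u_1}\,\Phi_{ZZ}\leqslant O(\sqrt\nu).
\]
At the same point, \eqref{main2} and $B^\nu=\Phi+K\in J$ give
\[
\frac{|\bu|^2}{u_1}=\sqrt{2\big(1+(w^\nu)^2\big)(B^\nu-p^\nu)}=a(x,\Phi)+o(1).
\]
This contradicts \eqref{super} and proves the claim.

It follows that $B^\nu\leqslant\cB+K+\eta/2+\eta e^{NL}(1+Z^2)$ on $\mathcal R$ for small $\nu$. Restrict $Z$ to a fixed bounded interval. Then let $\nu\to0$, and afterwards $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
In case (a), Proposition~\ref{prop:compare} applies with both signs. Hence $B^\nu\to\cB$ locally uniformly on $[0,L]\times\R$.

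In case (b), suppose that $b^-\leqslant b^+$; otherwise reverse the two shifts below. The hypothesis of Proposition~\ref{prop:compare} holds with the upper sign for the data $\beta_1((Z+2\eta)/\eta)$. It holds with the lower sign for $\beta_1((Z-2\eta)/\eta)$. Therefore, locally uniformly,
\[
\cB^\eta(x,Z-2\eta)-o(1)\leqslant B^\nu(x,z_*+\sqrt\nu Z)\leqslant\cB^\eta(x,Z+2\eta)+o(1).
\]
Lemma~\ref{lem:parabolic} now gives $B^\nu\to\cB$ locally uniformly on $(0,L]\times\R$.

In both cases, \eqref{layerlimit} follows from \eqref{main2} and the identity
\begin{equation}\label{recover}
\bu^\nu=\sqrt{2(B^\nu-p^\nu)}\ \frac{(1,w^\nu)}{\sqrt{1+(w^\nu)^2}} .
\end{equation}
Finally, the streamline $\{\psi^\nu=z_*\}$ is the graph of $\phi^\nu(\cdot,z_*)$. This function and its derivative $w^\nu(\cdot,z_*)$ converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Here \eqref{H2} holds with $\kappa=1/2$, and we are in case (a) of Theorem~\ref{thm:layer}. Fix a large $R$. On the region $|Z|\leqslant2R$ we have $B^\nu\to\cB$ and $b_{\rm c}\to0$ uniformly. On the region $\pm Z\geqslant2R$, Proposition~\ref{prop:pinch} and \eqref{tail} give
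\[
|B^\nu-b|\leqslant C\big(R^{-2}+R\sqrt\nu\big),\qquad|\cB-b^\pm|\leqslant CR^{-2}.
\]
Let $\nu\to0$ and then $R\to\infty$. We find that $B^\nu-\cB-b_{\rm c}\to0$ uniformly on $Q$. Together with \eqref{main2} and \eqref{recover}, this proves \eqref{composite}.

Since $\|b_\nu-b\|_{L^2}\leqslant C\nu^{1/4}$, the upper $L^2$ bound follows from \eqref{main1}. For the lower bound, \eqref{layerlimit} gives
\[
\frac1{\sqrt\nu}\int_{Q\cap\{|Z|<1\}}|\bu^\nu-\bu^E|^2\to
\sum_\pm\int_0^L\!\!\int_{0<\pm Z<1}\Big(\sqrt{2(\cB-p_*)}-\sqrt{2(b^\pm-p_*)}\Big)^2\,dZ\,dx .
\]
The limit is positive, because $\cB$ is continuous and $b^-\neq b^+$.
\end{proof}

\end{document}
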